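\documentclass[11pt]{article}
\usepackage{amsfonts, amsthm, amssymb, amsmath, stmaryrd}
\usepackage{hyperref}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\def\from{\colon}
\def\isom{\cong}
\def\ad{\mathrm{ad}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\K{\mathcal{K}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\powerseries}[1]{\llbracket #1 \rrbracket}
\newcommand{\laurentseries}[1]{(\!(#1)\!)}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{subsection}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}

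\title{A short proof that $\Gal(\overline{\Q}_p/\Q_p)$ is a geometric fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a prime $p$. Following a suggestion of Scholze, Weinstein \cite{Wei} realized the absolute Galois group of a $p$-adic field as the fundamental group of an object which lives over an algebraically closed field. The purpose of this article is to prove his theorem without the classification of vector bundles on the Fargues--Fontaine curve, and without any theory of slopes.

Let $C$ be a complete algebraically closed extension of $\Q_p$. The open unit disc around $1$ over $C$ is a group under multiplication. Its inverse limit along $x\mapsto x^p$ is a perfectoid space and a $\Q_p$-vector space. Write $\tilde{D}_C^*$ for the complement of the identity element in this limit.

\begin{Theorem}[Weinstein] \label{ThmQp}
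Finite \'etale covers of $\tilde{D}_C^*$ with a compatible action of $\Q_p^\times$ form a category which is anti-equivalent to that of finite \'etale $\Q_p$-algebras.
\end{Theorem}

We prove the general form of this result, Thm.~\ref{MainTheorem}. There $\Q_p$ is replaced by a finite extension $E$ with residue field $\FF_q$, and the multiplicative group by a Lubin--Tate formal $\OO_E$-module $H$. The conclusion is that $(\tilde{H}^{\ad}_C\setminus\set{0})/E^\times$ has fundamental group $\Gal(\overline{E}/E)$, where $\tilde{H}$ is the universal cover of $H$.

Tilting turns the theorem into a statement about the rigid punctured disc $D^*=\set{0<\abs{t}<1}$ over $F=C^\flat$. Let $\phi$ be the automorphism of $D^*$ which raises the coefficients of a Laurent series to the $q$th power. One has to show that every $\phi$-equivariant finite \'etale cover $Y\to D^*$ comes from a finite \'etale algebra over $\FF_q\laurentseries{t}$. All of the difficulty lies here. Weinstein deduces this statement from the classification of $\phi$-equivariant vector bundles on $D^*$ by Hartl and Pink (\cite{HP}, Thm.~11.1). The treatments in \cite{FF} and \cite{SW20} use the corresponding classification on the Fargues--Fontaine curve, for which there are proofs in \cite{Ked04}, \cite{FF} (Th\'eor\`eme~8.2.10) and \cite{FS} (Thm.~II.2.14). The generalization in \cite{Ked21} uses the classification for its base case. We know of no earlier proof which avoids it.

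Our proof constructs functions on $Y$ directly, in three steps.
\begin{enumerate}
\item If $Q$ is a power of $p$, a function on the part of $Y$ above an annulus can be written uniquely as $a=\sum_{j=0}^{Q-1}t^ja_j^Q$. For large $Q$ the $a_j$ are bounded by a power of $\abs{t}^{-1}$. Because $\phi$ has an affinoid fundamental domain, the exponent does not depend on the annulus.
\item We let the annulus grow, and take a generalized limit of such functions by the Hahn--Banach theorem. This yields a function on all of $Y$ which has polynomial growth at $t=0$ and separates the points of a fiber. So $Y$ is meromorphic at the puncture.
\item Lang's theorem now gives a $\phi$-invariant basis of functions near the puncture, and $\phi$ spreads this basis over $D^*$.
\end{enumerate}
These steps are carried out in full in \S\S\ref{Disc}--\ref{PhiCovers}. Besides standard commutative algebra, they use only basic facts about Laurent series on an annulus and Lang's theorem for $\GL_d$. Perfectoid spaces enter only in the reduction to characteristic $p$, in \S\ref{Proof}.

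That reduction is Weinstein's. We give the proofs again, so that no result of \cite{Wei} is assumed. Several other ideas are also borrowed. Raising trace-dual bases to the $Q$th power is the mechanism behind almost purity in characteristic $p$ (\cite{GR}, \S3.5; \cite{Sch}, \S5), and a similar use of the discriminant occurs in tight closure theory \cite{HH}. Lemma~\ref{HahnBanach} is classical, see \cite{vR}. Normalizing across the boundary and then applying Lang's theorem is the pattern of the proof of Drinfeld's lemma for schemes, see \cite{Ked19}, \S4.2. Finally, the extension of covers across a puncture is, in characteristic $0$, the $p$-adic Riemann existence theorem of Gabber and L\"utkebohmert \cite{Lut}, which Ramero \cite{Ram} reproved by studying the discriminant as a function of the radius. Steps 1 and 2 give an analogue for $\phi$-equivariant covers in characteristic $p$, by a different method.

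\section{The punctured disc}
\label{Disc}

In this section and the next, $q$ is a power of $p$, and $F$ is an algebraically closed field of characteristic $p$, complete for a nontrivial nonarchimedean absolute value. We write $D^*$ for the punctured open unit disc over $F$, with coordinate $t$.

\subsection{The rings $R_I$ and $F\set{t}$}

A {\em radius} is an element of $\abs{F^\times}\cap(0,1)$, and the letters $r,\rho$ always denote radii. An {\em interval} is a closed interval whose endpoints are radii, possibly equal. For an interval $I$, let $R_I$ be the ring of functions on the annulus $\abs{t}\in I$. It consists of the series $f=\sum_{m\in\Z}c_mt^m$ over $F$ such that $\abs{c_m}r^m\to 0$ as $\abs{m}\to\infty$, for all $r\in I$. We recall (\cite{FvdP}, Ch.~2) that $R_I$ is a principal ideal domain, that its maximal ideals are the $(t-x)$ with $x\in F$ and $\abs{x}\in I$, and that for $r\in I$,
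\begin{equation}\label{Gauss}
\abs{f}_r:=\sup_{\abs{x}=r}\abs{f(x)}=\max_m\,\abs{c_m}r^m.
\end{equation}

Let $F\set{t}$ be the ring of power series with positive radius of convergence. It is a discrete valuation ring with uniformizer $t$. Its fraction field $\K=F\set{t}[1/t]$ is the field of germs of meromorphic functions at $0$.

The formula
\[ \phi\Bigl(\sum c_mt^m\Bigr)=\sum c_m^qt^m \]
defines automorphisms of $F\set{t}$ and $\K$, and isomorphisms $R_I\to R_{I^q}$, where $[r_1,r_2]^q=[r_1^q,r_2^q]$. The latter define an automorphism of the adic space $D^*$, which we also call $\phi$. A Laurent series with coefficients in $\FF_q$ converges on $D^*$ exactly when its principal part is finite. Therefore
\[ \OO(D^*)^{\phi=1}=L:=\FF_q\laurentseries{t}. \]

\begin{lemma}\label{InvariantBasis}
Let $\Lambda$ be a finite free $F\set{t}$-module with a bijective $\phi$-semilinear map $\phi\from\Lambda\to\Lambda$. Then $\Lambda$ has a basis fixed by $\phi$.
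\end{lemma}

\begin{proof}
Take a basis $e=(e_1,\dots,e_d)$, and write $\phi(e)=eU^{-1}$ with $U=\sum U_nt^n\in\GL_d(F\set{t})$. A basis $eV$ is fixed by $\phi$ if and only if $\phi(V)=UV$. Lang's theorem \cite{Lang} says that $g\mapsto\phi(g)g^{-1}$ is surjective on $\GL_d(F)$. So after a constant change of basis we may assume $U_0=1$. We look for $V=\sum V_nt^n$ with $V_0=1$. The equations are
\[ \phi(V_n)-V_n=\sum_{i=1}^nU_iV_{n-i}\qquad(n\geq 1). \]
Entry by entry they have the form $z^q-z=w$, so they can be solved recursively in $F$, and any solution has $\abs{z}\leq\max(1,\abs{w})$. Choose $c\geq 1$ such that the entries of $U_n$ are bounded by $c^n$ for all $n$. By induction the entries of $V_n$ are bounded by $c^n$ as well. Thus $V\in\GL_d(F\set{t})$.
\end{proof}

\subsection{Generalities on covers}
\label{Covers}

A {\em cover} will always mean a finite \'etale cover. A cover $Y\to D^*$ of degree $d$ amounts to a compatible family of finite \'etale $R_I$-algebras $A_I$, each free of rank $d$. By a {\em point} of $Y$ we mean an $F$-point. If $\abs{x}\in I$ then $A_I/(t-x)\isom F^d$, so there are $d$ points above $x$, and the trace $\tr\from A_I\to R_I$ is given by
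\begin{equation}\label{Trace}
\tr(a)(x)=\sum_{t(y)=x}a(y).
\end{equation}
An element $a\in A_I$ is determined by its values at points, since these determine the values of its coordinates in a basis. Its values are bounded, since $a$ is integral over $R_I$. For $r\in I$ we put
\[ \abs{a}_r=\sup\set{\abs{a(y)} : \abs{t(y)}=r}. \]
This is ultrametric and submultiplicative. Eq.~\eqref{Trace} shows that
\[ \abs{\tr(a)}_r\leq\abs{a}_r\qquad\text{and}\qquad\tr(a^p)=\tr(a)^p. \]

The trace form of an \'etale algebra is perfect. So $A_I$ has {\em dual bases} $u_1,\dots,u_d$ and $v_1,\dots,v_d$, meaning that $\tr(u_iv_j)=\delta_{ij}$, and then $a=\sum_i\tr(au_i)v_i$ for all $a\in A_I$. Conversely, two $d$-tuples $(a_i)$ and $(b_j)$ in $A_I$ are bases as soon as the matrix $(\tr(a_ib_j))$ is invertible, because their coordinate matrices are factors of this matrix.

\begin{defn}
A function $a$ on $Y$, or on the part of $Y$ above some $0<\abs{t}\leq\rho$, is {\em moderate} if there is an $n$ such that $\abs{a}_r\leq r^{-n}$ for all sufficiently small $r$.
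\end{defn}

Sums, products and traces of moderate functions are moderate. By Eq.~\eqref{Gauss}, the germs at $0$ of moderate functions on $D^*$ itself are exactly the elements of $\K$.

\section{Covers with a Frobenius structure}
\label{PhiCovers}

A {\em $\phi$-cover} is a cover $Y\to D^*$ together with an automorphism of $Y$ lifting $\phi$. Equivalently, we are given compatible ring isomorphisms $\phi\from A_I\to A_{I^q}$ extending $\phi\from R_I\to R_{I^q}$. These commute with the trace. If $y$ is a point above $I$, then $a'\mapsto\phi^{-1}(a')(y)^q$ is an $F$-algebra homomorphism $A_{I^q}\to F$, that is, a point $y'$ above $I^q$. The map $y\mapsto y'$ is bijective, and we have $t(y')=t(y)^q$ and $\phi(a)(y')=a(y)^q$. Hence
\begin{equation}\label{Scaling}
\abs{\phi(a)}_{r^q}=\abs{a}_r^q.
\end{equation}

\subsection{Extraction of roots}

\begin{lemma}\label{UniformBases}
Let $Y$ be a $\phi$-cover. There is an $N$ such that, for every radius $r$, the algebra $A_{[r,r]}$ has dual bases with $\abs{u_i}_r\abs{v_i}_r\leq r^{-N}$ for all $i$.
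\end{lemma}

\begin{proof}
Fix $\rho$, and choose dual bases of $A_{[\rho^q,\rho]}$. They are bounded and $\rho<1$, so for large $N$ their restrictions satisfy the inequality for every $r\in[\rho^q,\rho]$. For $n\in\Z$, the map $\phi^n$ carries dual bases at the radius $r$ to dual bases at the radius $r^{q^n}$. By Eq.~\eqref{Scaling} it preserves the inequality, with the same $N$. Every radius has the form $r^{q^n}$ with $r\in[\rho^q,\rho]$.
\end{proof}

\begin{prop}\label{Roots}
Let $Y$ and $N$ be as in Lemma~\ref{UniformBases}, let $I$ be an interval, and let $Q$ be a power of $p$. Every $a\in A_I$ has a unique expression $a=\sum_{j=0}^{Q-1}t^ja_j^Q$ with $a_j\in A_I$, and
\[ \abs{a_j}_r\leq r^{-N-1}\abs{a}_r^{1/Q}\qquad\text{for all $r\in I$.} \]
\end{prop}

\begin{proof}
First let $f=\sum c_mt^m\in R_I$. Sorting the exponents modulo $Q$, we see that the only solution of $f=\sum_jt^jf_j^Q$ is
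\[ f_j=\sum_mc_{j+Qm}^{1/Q}\,t^m. \]
Since $\abs{c_{j+Qm}}^{1/Q}r^m=r^{-j/Q}(\abs{c_{j+Qm}}r^{j+Qm})^{1/Q}$, we have $f_j\in R_I$ and $\abs{f_j}_r\leq r^{-1}\abs{f}_r^{1/Q}$.

Now let $(u_i)$, $(v_i)$ be any dual bases of $A_I$. Then $\tr(u_i^Qv_k^Q)=\tr(u_iv_k)^Q=\delta_{ik}$, so $(u_i^Q)$, $(v_i^Q)$ are dual bases too. Write the unknowns as $a_j=\sum_ig_{ij}v_i$ with $g_{ij}\in R_I$. In the basis $(v_i^Q)$, the equation $a=\sum_jt^ja_j^Q$ reads
\[ \tr(au_i^Q)=\sum_jt^jg_{ij}^Q\qquad(i=1,\dots,d). \]
By the first paragraph it has a unique solution, and $\abs{g_{ij}}_r\leq r^{-1}\abs{a}_r^{1/Q}\abs{u_i}_r$. Thus
\[ \abs{a_j}_r\leq r^{-1}\abs{a}_r^{1/Q}\max_i\,\abs{u_i}_r\abs{v_i}_r. \]
By uniqueness, the formation of $a_j$ commutes with restriction from $I$ to $[r,r]$. So we may apply this estimate on $[r,r]$, with the dual bases of Lemma~\ref{UniformBases}.
\end{proof}

\subsection{A substitute for Montel's theorem}

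Since $F$ is not locally compact, a bounded sequence of analytic functions need not have a convergent subsequence. We take limits with a linear functional instead.

\begin{lemma}\label{HahnBanach}
Let $W$ be an ultrametric normed $F$-vector space which has a dense subspace of at most countable dimension, and let $w\in W$ be nonzero. There is a linear form $\lambda\from W\to F$ with $\lambda(w)\neq 0$ and $\abs{\lambda(v)}\leq\norm{v}$ for all $v\in W$.
\end{lemma}

\begin{proof}
Choose subspaces $Fw=W_1\subset W_2\subset\cdots$ with dense union and $\dim W_{n+1}/W_n\leq 1$. Each $W_n$ is closed, being finite-dimensional over a complete field. If $W_{n+1}\neq W_n$, we can therefore choose $v\in W_{n+1}\setminus W_n$ whose norm is at most $1+2^{-n}$ times its distance to $W_n$. By the ultrametric inequality, the projection $W_{n+1}\to W_n$ with kernel $Fv$ has norm at most $1+2^{-n}$. As $\prod(1+2^{-n})<\infty$, these projections compose to a bounded projection $\bigcup W_n\to Fw\isom F$. Extend it to $W$ by continuity, and multiply by a small nonzero scalar.
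\end{proof}

Fix intervals $I_1\subset I_2\subset\cdots$ with union $(0,1)$, each contained in the interior of the next.

\begin{lemma}\label{Montel}
Let $Y\to D^*$ be a cover, and let $s\geq 0$. Suppose $b_n\in A_{I_n}$ satisfies $\abs{b_n}_r\leq r^{-s}$ for all $n\geq 1$ and $r\in I_n$. Let $y,y'$ be points such that $b_n(y)-b_n(y')$ does not tend to $0$. Then there is a moderate function $b\in\OO(Y)$ with $b(y)\neq b(y')$.
\end{lemma}

\begin{proof}
Let $V$ be the space of bounded sequences in $F$ modulo null sequences, with the norm $\norm{(c_n)}=\limsup\abs{c_n}$. For each point $z$ of $Y$, the sequence $b_n(z)$ is defined for large $n$. It has a class $\beta(z)\in V$, with $\norm{\beta(z)}\leq\abs{t(z)}^{-s}$. By hypothesis $\beta(y)\neq\beta(y')$.

We first expand $\beta$ as a series. Fix $k$, and choose dual bases $(u_i)$, $(v_i)$ of $A_{I_{k+1}}$. For $n>k$ we have, above $I_{k+1}$,
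\[ b_n=\sum_{i=1}^d\tr(b_nu_i)v_i=\sum_{i=1}^d\sum_{m\in\Z}c_{i,m,n}\,t^mv_i,\qquad c_{i,m,n}\in F. \]
The functions $\tr(b_nu_i)$ are bounded on the annulus $\abs{t}\in I_{k+1}$ by a constant $\kappa$ which is independent of $n$. Apply Eq.~\eqref{Gauss} at the two endpoints of $I_{k+1}$. Since $I_k$ lies in the interior, we get a $\theta<1$ with
\[ \abs{c_{i,m,n}}r^m\leq\kappa\theta^{\abs{m}}\qquad(r\in I_k,\ n>k). \]
So the sequence $(c_{i,m,n})_n$ has a class $c_{i,m}\in V$, with $\norm{c_{i,m}}r^m\leq\kappa\theta^{\abs{m}}$ for $r\in I_k$. Because the estimate is uniform in $n$, for each point $z$ above $I_k$ we have
\[ \beta(z)=\sum_{i,m}t(z)^mv_i(z)\,c_{i,m}\qquad\text{in $V$.} \]

As $k$ varies we obtain countably many vectors $c_{i,m}$. Let $W\subset V$ be their closed span. It contains every $\beta(z)$. Apply Lemma~\ref{HahnBanach} to $w=\beta(y)-\beta(y')$, and put $b(z)=\lambda(\beta(z))$. Above $I_k$, the function $b$ is given by the convergent series $\sum_{i,m}\lambda(c_{i,m})t^mv_i\in A_{I_k}$. These elements are compatible as $k$ varies, since their values at points agree. Thus $b\in\OO(Y)$. By construction $\abs{b}_r\leq r^{-s}$ for all $r$, and $b(y)\neq b(y')$.
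\end{proof}

\begin{prop}\label{Separation}
Let $Y$ be a $\phi$-cover, and let $x\in F$ with $0<\abs{x}<1$. There is a moderate function $b\in\OO(Y)$ which takes distinct values at the points above $x$.
\end{prop}

\begin{proof}
The moderate functions on $Y$ form a vector space over the infinite field $F$, and such a space is not a finite union of proper subspaces. So it is enough to separate two given points $y\neq y'$ above $x$. After discarding finitely many of the $I_n$, we may assume $\abs{x}\in I_1$.

Given $n$, choose $a\in A_{I_n}$ with $a(y)=1$ and $a(y')=0$. Since $a$ is bounded and $\max I_n<1$, there is a power $Q$ of $p$ with $\abs{a}_r^{1/Q}\leq r^{-1}$ for all $r\in I_n$. Write $a=\sum_jt^ja_j^Q$ as in Prop.~\ref{Roots}. Then
\[ 1=a(y)-a(y')=\sum_{j=0}^{Q-1}x^j\bigl(a_j(y)-a_j(y')\bigr)^Q. \]
As $\abs{x}<1$, some $j$ has $\abs{a_j(y)-a_j(y')}\geq 1$. Let $b_n$ be this $a_j$. By Prop.~\ref{Roots} we have $\abs{b_n}_r\leq r^{-N-2}$ for $r\in I_n$. Now apply Lemma~\ref{Montel} with $s=N+2$.
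\end{proof}

\subsection{Every $\phi$-cover comes from $\FF_q\laurentseries{t}$}

A finite \'etale $L$-algebra $B$ defines a $\phi$-cover $Y_B$, with $A_I=R_I\otimes_LB$ and with $\phi$ acting on the first factor.

\begin{Theorem}\label{CharP}
The functor $B\mapsto Y_B$ is an anti-equivalence from finite \'etale $L$-algebras to $\phi$-covers of $D^*$. A quasi-inverse is $Y\mapsto\OO(Y)^{\phi=1}$.
\end{Theorem}

\begin{proof}
We have $\OO(Y_B)^{\phi=1}=\OO(D^*)^{\phi=1}\otimes_LB=B$. Conversely, let $Y$ be a $\phi$-cover of degree $d\geq 1$, and put $B=\OO(Y)^{\phi=1}$. It suffices to find $e_1,\dots,e_d\in B$ which form a basis of every $A_I$. Indeed, we then have $B=\bigoplus Le_i$, and the natural maps $R_I\otimes_LB\to A_I$ are isomorphisms. In particular the trace form of $B$ is nondegenerate, so that $B$ is \'etale over $L$.

Let $M$ be the $\K$-algebra of germs at the puncture of moderate functions on $Y$. Here two functions have the same germ if they agree above some $0<\abs{t}\leq\rho$. Choose $x$ and $b$ as in Prop.~\ref{Separation}, and let $y_1,\dots,y_d$ be the points above $x$. The matrix
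\[ G=\bigl(\tr(b^{i+j})\bigr)_{0\leq i,j<d} \]
has entries which are moderate functions on $D^*$. By Eq.~\eqref{Trace} and the Vandermonde formula,
\[ (\det G)(x)=\prod_{i<j}\bigl(b(y_i)-b(y_j)\bigr)^2\neq 0. \]
So $\det G$ is a nonzero Laurent series with finite principal part, and $G\in\GL_d(\K)$. In particular $G$ is invertible over $R_I$ for all $I$ sufficiently close to $0$, and for such $I$ the elements $1,b,\dots,b^{d-1}$ form a basis of $A_I$. The coordinates of a function $a$ in this basis are obtained by applying $G^{-1}$ to the vector $(\tr(ab^j))_j$. They lie in $\K$ if $a$ is moderate.

It follows that $1,b,\dots,b^{d-1}$ is a $\K$-basis of $M$. Its discriminant is $\det G\neq 0$, so $M$ is finite \'etale over $\K$. Any other $\K$-basis of $M$ differs from this one by an element of $\GL_d(\K)$, and so is also a basis of $A_I$ for all $I$ sufficiently close to $0$.

Let $\Lambda$ be the integral closure of the discrete valuation ring $F\set{t}$ in $M$. Since $M$ is \'etale over $\K$, the module $\Lambda$ is free of rank $d$. By Eq.~\eqref{Scaling}, $\phi$ is a ring automorphism of $M$. It restricts to an automorphism of $F\set{t}$, and hence to one of $\Lambda$. Lemma~\ref{InvariantBasis} now gives a $\K$-basis $e_1,\dots,e_d$ of $M$ which is fixed by $\phi$.

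Choose $\rho$ so small that the $e_i$ are defined and form a basis above $0<\abs{t}\leq\rho$, and that $\phi(e_i)=e_i$ above $0<\abs{t}\leq\rho^q$. For $n\geq 0$, the functions $\phi^{-n}(e_i)$ form a basis above $0<\abs{t}\leq\rho^{1/q^n}$, and $\phi^{-n-1}(e_i)$ extends $\phi^{-n}(e_i)$. Since $\rho^{1/q^n}\to 1$, they glue to $\phi$-invariant functions on $Y$ which form a basis of every $A_I$.
\end{proof}

\section{Proof of the main theorem}
\label{Proof}

Let $E/\Q_p$ be a finite extension with uniformizer $\pi$ and residue field $\FF_q$. Put $\Gamma=\OO_E^\times$, so that $E^\times=\Gamma\times\pi^\Z$. Let $C$ be a complete algebraically closed extension of $E$. Let $H$ be the Lubin--Tate formal $\OO_E$-module for $\pi$, with a coordinate in which $[\pi](T)=\pi T+T^q$ \cite{LT}. Put $\tilde{H}=\varprojlim_{[\pi]}H$, and let $\tilde{H}^{\ad}_C$ be the adic generic fiber of its base change to $\OO_C$. The group $E^\times$ acts on $\tilde{H}^{\ad}_C\setminus\set{0}$.

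If a group $G$ acts on a space $X$, a {\em $G$-cover} of $X$ is a cover together with an action of $G$ lifting the given one. We impose no continuity condition. Lemma~\ref{Descent} will show that continuity is automatic in our situation.

\subsection{Tilts}

We use two general facts about finite \'etale covers.
\begin{enumerate}
\item[(T)] {\em Tilting.} Covers of a perfectoid space $X$ are perfectoid, and $Y\mapsto Y^\flat$ is an equivalence from covers of $X$ to covers of $X^\flat$, functorially in $X$. In particular a perfectoid field and its tilt have equivalent categories of finite \'etale algebras, and one is algebraically closed if and only if the other is. (\cite{Sch}, Thms.~3.7, 7.9 and 7.12.)
\item[(P)] {\em Perfection.} Let $R$ be a reduced affinoid algebra over a complete nonarchimedean field of characteristic $p$, and let $\tilde{R}$ be the completion of its perfection. Base change is an equivalence from finite \'etale $R$-algebras to finite \'etale $\tilde{R}$-algebras. (\cite{KL}, \S3.1; see also \cite{Sch}, Lemma~7.5.)
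\end{enumerate}

From now on $F=C^\flat$. This field is algebraically closed, and $\OO_F=\varprojlim_{x\mapsto x^q}\OO_C/\pi$ is an $\FF_q$-algebra. Let $\tilde{D}^*$ be the perfectoid punctured open unit disc over $F$. It is the union of the affinoids with rings of functions $\tilde{R}_I$, and it maps to $\Spa\tilde{L}$, where $\tilde{L}=\FF_q\laurentseries{t^{1/q^\infty}}$. The automorphism $\phi$ extends to $\tilde{D}^*$.

For $a\in\OO_E$, write $[a](t)\in\FF_q\powerseries{t}$ for the reduction of the series $[a]$ modulo $\pi$. The substitutions $t\mapsto[a](t)$, for $a\neq 0$, define an $F$-linear action of $E^\times$ on $\tilde{D}^*$ and a compatible action on $\tilde{L}$. The action commutes with $\phi$, because the series $[a](t)$ have coefficients in $\FF_q$. The element $\pi$ acts by $t\mapsto t^q$.

The next two lemmas are standard. The argument for the first is that of \cite{SW13}, Prop.~3.1.3.

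\begin{lemma}\label{TiltOfH}
The space $\tilde{H}^{\ad}_C\setminus\set{0}$ is perfectoid, and its tilt is $E^\times$-equivariantly isomorphic to $\tilde{D}^*$.
\end{lemma}

\begin{proof}
Let $S$ be an $\OO_C$-algebra which is complete for a finitely generated ideal $J$ containing $\pi$, and let $S^{\circ\circ}$ be its ideal of topologically nilpotent elements. Let $g$ be either of the polynomials $[\pi](T)$ and $T^q$. If $x\equiv x'\pmod{J^k}$ with $k\geq 1$, then $g(x)\equiv g(x')\pmod{J^{k+1}}$. Hence the reduction map
\begin{equation}\label{Reduction}
\varprojlim_{g}S^{\circ\circ}\to\varprojlim_{x\mapsto x^q}S^{\circ\circ}/J
\end{equation}
is bijective. Its inverse sends $(\bar{x}_n)_n$ to $(\lim_kg^{\circ k}(x_{n+k}))_n$, where the $x_n$ are arbitrary lifts.

Comparing the two choices of $g$ gives an isomorphism $\tilde{H}_{\OO_C}\isom\Spf\OO_C\powerseries{T^{1/q^\infty}}$ which respects the origin. So $\tilde{H}^{\ad}_C$ is the perfectoid open unit disc over $C$. Its tilt is the perfectoid open unit disc over $F$, with $t^\sharp=T$ (\cite{Sch}, Prop.~5.20 and Thm.~6.3), and the locus $T\neq 0$ tilts to $\tilde{D}^*$.

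To identify the action, let $(P,P^+)$ be a perfectoid affinoid $C$-algebra, and take $S=P^+$ and $J=\pi P^+$. The target of \eqref{Reduction} is then $P^{\flat\circ\circ}$, and the map sends a $(P,P^+)$-valued point to the value of $t$ at its tilt. An element $a\in\OO_E$ acts on each term of the source by $[a]$, and so on the target by the reduction of $[a]$ modulo $\pi$. By Yoneda's lemma it acts on the tilt by $t\mapsto[a](t)$.
\end{proof}

Choose $z_1,z_2,\ldots\in\overline{E}$ with $z_1\neq 0$, $[\pi](z_1)=0$ and $[\pi](z_{n+1})=z_n$. Put $E_n=E(z_n)$ and $E_\infty=\bigcup E_n$, and let $\hat{E}_\infty$ be the completion. By \cite{LT}, the extension $E_n/E$ is totally ramified of degree $(q-1)q^{n-1}$ with uniformizer $z_n$, and $E_\infty/E$ is Galois with group $\Gamma$, where $a\in\Gamma$ acts by $z_n\mapsto[a](z_n)$.

\begin{lemma}\label{TiltOfField}
The field $\hat{E}_\infty$ is perfectoid, and its tilt is $\Gamma$-equivariantly isomorphic to $\tilde{L}$.
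\end{lemma}

\begin{proof}
We have $\OO_{E_n}/\pi=\FF_q[z_n]/(z_n^{(q-1)q^{n-1}})$ and $z_{n+1}^q\equiv z_n\pmod{\pi}$. Thus $\OO_{\hat{E}_\infty}/\pi\isom\FF_q[t^{1/q^\infty}]/(t^{q-1})$, with $z_n$ corresponding to $t^{1/q^{n-1}}$. Frobenius is surjective on this ring and the valuation is not discrete, so $\hat{E}_\infty$ is perfectoid. The inverse limit of the ring along $x\mapsto x^q$ is $\FF_q\powerseries{t^{1/q^\infty}}$, with $t=(z_1,z_2,\dots)$. An element $a\in\Gamma$ sends $t$ to $([a](z_1),[a](z_2),\dots)=[a](t)$.
\end{proof}

\subsection{Descent to $E$}

If $\Gamma$ acts on a field $K$, a {\em $\Gamma$-algebra over $K$} will mean a finite \'etale $K$-algebra with a semilinear action of $\Gamma$ by ring automorphisms. Again no continuity is assumed.

\begin{lemma}\label{Descent}
The functor $E'\mapsto E'\otimes_E\hat{E}_\infty$ is an equivalence from finite \'etale $E$-algebras to $\Gamma$-algebras over $\hat{E}_\infty$.
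\end{lemma}

\begin{proof}
By Krasner's lemma, the henselian field $E_\infty$ and its completion have equivalent categories of finite \'etale algebras. So we may replace $\hat{E}_\infty$ by $E_\infty$. By Galois descent it then suffices to show that, in a $\Gamma$-algebra $B$ over $E_\infty$, every element has an open stabilizer.

The group $\Sigma$ of $E_\infty$-algebra automorphisms of $B$ is finite, say of order $m$. For large $n$ we can write $B=B_n\otimes_{E_n}E_\infty$, with every element of $\Sigma$ defined over $E_n$. An element $\gamma\in\Gal(E_\infty/E_n)$ acts on $B$ as $\sigma\circ(1\otimes\gamma)$ for some $\sigma\in\Sigma$, and the two factors commute. Therefore $\gamma^m$ acts as $1\otimes\gamma^m$. Since $E$ has characteristic $0$, the elements $\gamma^m$ form an open subgroup of $\Gamma=\OO_E^\times$. This subgroup acts on $B$ through the second factor, so all stabilizers are open.
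\end{proof}

\begin{Theorem}\label{MainTheorem}
The category of $E^\times$-equivariant finite \'etale covers of $\tilde{H}^{\ad}_C\setminus\set{0}$ is anti-equivalent to the category of finite \'etale $E$-algebras.
\end{Theorem}

\begin{proof}
We begin with two observations.

(a) On a perfectoid space in characteristic $p$, the absolute Frobenius $\Frob_q$ is an automorphism, and it commutes with all morphisms. On $\tilde{D}^*$ we have $\phi\circ\pi=\Frob_q$, since $\phi$ raises the coefficients to the $q$th power and $\pi$ does the same to $t$. For a cover $Y$ of $\tilde{D}^*$, the rule $\phi_Y=\Frob_q\circ\,\pi_Y^{-1}$ is therefore a bijection between lifts $\pi_Y$ of $\pi$ and lifts $\phi_Y$ of $\phi$. It is compatible with morphisms of covers, and $\pi_Y$ commutes with an action of $\Gamma$ on $Y$ if and only if $\phi_Y$ does.

(b) Apply (P) to $L$ and to each $R_I$. Thm.~\ref{CharP} then says that pullback along $\tilde{D}^*\to\Spa\tilde{L}$ is an equivalence from covers of $\Spa\tilde{L}$ to $\phi^\Z$-covers of $\tilde{D}^*$. The map $\tilde{D}^*\to\Spa\tilde{L}$ is $\Gamma$-equivariant, and $\Gamma$ commutes with $\phi$. So this equivalence commutes with pullback by the elements of $\Gamma$, and it induces an equivalence between the categories of $\Gamma$-equivariant objects.

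Putting everything together, we obtain
\[
\begin{array}{cll}
&\set{\text{$E^\times$-covers of $\tilde{H}^{\ad}_C\setminus\set{0}$}}&\\[3pt]
\isom&\set{\text{$(\Gamma\times\pi^\Z)$-covers of $\tilde{D}^*$}}&\text{(T) and Lemma~\ref{TiltOfH}}\\[3pt]
\isom&\set{\text{$(\Gamma\times\phi^\Z)$-covers of $\tilde{D}^*$}}&\text{(a)}\\[3pt]
\isom&\set{\text{$\Gamma$-algebras over $\tilde{L}$}}^{\mathrm{op}}&\text{(b)}\\[3pt]
\isom&\set{\text{$\Gamma$-algebras over $\hat{E}_\infty$}}^{\mathrm{op}}&\text{(T) and Lemma~\ref{TiltOfField}}\\[3pt]
\isom&\set{\text{finite \'etale $E$-algebras}}^{\mathrm{op}}&\text{Lemma~\ref{Descent}.}
\end{array}
\]
\end{proof}

Thm.~\ref{ThmQp} is the case $E=\Q_p$, $\pi=p$, in which $H$ is isomorphic to the formal multiplicative group.

\end{document}
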